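# A short Lagrangian proof of the diffusion approximation for a randomly forced kinetic spray

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, Rosello and Vovelle proved that the density of a randomly forced kinetic spray converges, along a subsequence, to a solution of a stochastic continuity equation. We give a short proof based on one pathwise identity for the characteristics. It uses no correctors, Poisson equations or infinite-dimensional generators. It needs fewer hypotheses, gives convergence of the whole family, and identifies the limit as the image of the initial density under a stochastic flow. We also reprove their uniqueness theorem by an energy estimate, without its additional regularity assumptions.

## 1. Results

### 1.1 Setting

Let $\mathbb T=\mathbb R/\mathbb Z$, $T>0$, $S_t=e^{t\partial_x^2}$ and $m^\varepsilon_t=m_{t/\varepsilon^2}$. Functions on $\mathbb T$ are also viewed as periodic functions on $\mathbb R$. The system studied in [1] is

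$$
\begin{aligned}
&\partial_tf^\varepsilon+\varepsilon^{-1}v\,\partial_xf^\varepsilon+\varepsilon^{-2}\partial_v\big[(m^\varepsilon+\varepsilon u^\varepsilon-v)f^\varepsilon\big]=0,\\
&\partial_tu^\varepsilon-\partial_x^2u^\varepsilon=g^\varepsilon:=\int(v-\varepsilon u^\varepsilon)f^\varepsilon\,dv,
\end{aligned}\tag{1}
$$

for $(x,v)\in\mathbb T\times\mathbb R$. Put $\rho^\varepsilon=\int f^\varepsilon dv$.

The forcing $m$ is a càdlàg, time-homogeneous Markov process with arbitrary initial law. Its state space $E\subset W^{2,\infty}(\mathbb T)$ is complete and separable for a norm $\|\cdot\|_E$ that dominates the $W^{2,\infty}$ norm. We make Assumptions 1–3 of [1].

* **(H1)** $E$ is bounded.
* **(H2)** There is a centered invariant law $\nu$. We write $\tilde m$ for the stationary process.
* **(H3)** There is a nonincreasing $\vartheta\in L^1(\mathbb R_+)$ such that, for each $n\in E$, the process started at $n$ and the stationary process have a coupling $(m^*,\tilde m^*)$ with $\mathbb E\|m_r^*-\tilde m_r^*\|_E\le\vartheta(r)$ for all $r\ge0$.

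The initial data are deterministic and satisfy the following.

* **(D)** The $f_0^\varepsilon$ are probability densities with $\sup_\varepsilon\iint|v|f_0^\varepsilon<\infty$. Moreover $\rho_0^\varepsilon\to\rho_0$ in $L^1$, and $u_0^\varepsilon\to u_0$ in $H^\alpha$ for some $\alpha\in(1/2,3/2]$.

A *solution* of (1) is understood as in [1]. The field $u^\varepsilon$ is adapted to $\mathcal F_t^\varepsilon=\sigma(m_s^\varepsilon:s\le t)$, has paths in $C([0,T];C^1(\mathbb T))$, and satisfies Duhamel's formula. The density $f_t^\varepsilon$ is the image of $f_0^\varepsilon$ under the characteristic flow. To ensure that a solution exists, [1] assumes for each fixed $\varepsilon$ that

$$
\iint(1+v^4)|f_0^\varepsilon|^2+\iint(1+|v|)|\nabla f_0^\varepsilon|<\infty,\qquad u_0^\varepsilon\in H^\eta\ \text{ for some }\eta>3/2. \tag{2}
$$

Our convergence proof applies to any solution and does not use (2). For completeness, the appendix proves existence and uniqueness under (2).

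Set $c_r(x,y)=\mathbb E[\tilde m_0(x)\tilde m_r(y)]$ and

$$
\begin{aligned}
k(x,y)&=\int_0^\infty\big(c_r(x,y)+c_r(y,x)\big)\,dr,\\
a(x)&=\int_0^\infty\Big(\tfrac12(\partial_1c_r-\partial_2c_r)+e^{-r}\partial_2c_r\Big)(x,x)\,dr .
\end{aligned}
$$

Let $Q$ be the operator on $L^2(\mathbb T)$ with kernel $k$, let $W$ be a cylindrical Wiener process on $L^2(\mathbb T)$, and let $u_t=S_tu_0$. The limit equation is

$$
d\rho=\partial_x[(a-u)\rho]\,dt+\partial_x[\rho\,Q^{1/2}\circ dW],\qquad\rho|_{t=0}=\rho_0. \tag{3}
$$

As in [1], it is interpreted through its Itô form, which is (8) below.

**Theorem 1.** *Assume (H1)–(H3) and (D), and let $(f^\varepsilon,u^\varepsilon)$ solve (1). For all $\gamma>1/2$ and $\beta<\alpha$,*

$$
(\rho^\varepsilon,u^\varepsilon)\longrightarrow(\rho,u)\quad\text{in law in }C([0,T];H^{-\gamma}\times H^\beta)\quad\text{as }\varepsilon\to0 .
$$

*Here $\rho$ is the solution of (3) obtained by transporting $\rho_0$ along the flow (15). Almost surely, $\rho_t$ is a probability density for every $t\in[0,T]$.*

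**Theorem 2.** *Assume (H1)–(H3) and $u_0\in L^\infty$. Pathwise uniqueness holds for (3) among weakly continuous adapted processes of signed measures whose total variation is bounded by a constant.*

### 1.2 Previous work and what is new

The best previous results for (1) that we know are Theorems 1 and 2 of [1], and we know of no other proof of them. The convergence proof in [1] uses perturbed test functions. It computes the generator of $(f^\varepsilon,u^\varepsilon,m^\varepsilon)$, studies the invariant measures of an auxiliary infinite-dimensional process, and solves two Poisson equations. It concludes with Aldous's criterion and a Hilbert-space martingale representation theorem. Uniqueness is proved by constructing regular solutions of a degenerate backward SPDE. Later work on related models with general Markov forcing, such as [2, 3], also uses perturbed test functions.

Our proof gets both tightness and the limit equation from the identity (13). It also improves the statements of [1].

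* Assumption 4 of [1], on the generator of $m$ and its inverse, is dropped.
* A uniform first velocity moment replaces the third moment.
* The whole family converges with no extra regularity. For this, and for uniqueness, [1] requires $u_0,a\in W^{4,\infty}$ and $k(\cdot,y)\in W^{10+\delta,\infty}$ uniformly in $y$.
* We prove that $\rho_t$ is a function. The $L^1$ bound stated in [1] is obtained there by a weak limit, which by itself only bounds the mass of a measure.

The ingredients have classical origins. Iterating a rapidly forced equation once and then conditioning goes back to Khasminskii [4] and Kesten–Papanicolaou [5]. For diffusion limits of randomly forced sprays, see also Goudon–Poupaud [6]. The variable $X+\varepsilon V$ is standard in small-mass limits. The limit of one inertial particle under Ornstein–Uhlenbeck forcing is treated by Pavliotis–Stuart [7] and Cerrai–Flandoli–Xie [8]. Describing a flow by its $N$-point motions is standard [9], as is passing to a primitive to prove uniqueness in one dimension (see [10]). No result of [1]–[10] is used below.

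### 1.3 Textbook tools

Besides basic stochastic calculus and Mercer's theorem, we use the following facts.

* **(K)** *Kolmogorov's criterion* [11, Ch. I, §2]. If a continuous process $Z$ in a separable metric space satisfies $\|d(Z_t,Z_s)\|_{L^4(\Omega)}\le K|t-s|^{1/2}$ on $[0,T]$, then its $\frac18$-Hölder seminorm has expectation at most $C_TK$.
* **(S)** An Itô equation with bounded coefficients, uniformly Lipschitz in space, has a unique strong solution. With finite-dimensional noise, its martingale problem also has a unique solution [12, Chs. 5–6]. A Lipschitz constant $Ct^{-1/2}$ is allowed for the drift, since the time change $t=s^2$ makes it bounded.
* **(R)** A nonnegative symmetric matrix field with bounded second derivatives has a Lipschitz square root [12, Thm. 5.2.3]. By mollification this holds for entries in $W^{2,\infty}$.

Constants $C$ are deterministic and, except in the appendix, independent of $\varepsilon$.

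## 2. The forcing and the coefficients

Let $\mathcal F_t=\sigma(m_s:s\le t)$. For $l\in\{0,1\}$, $r,\tau\ge0$ and $\mathcal F_t$-measurable points $x,y$, we have

$$
\big|\mathbb E[\partial_x^lm_{t+r}(x)\mid\mathcal F_t]\big|\le C\vartheta(r), \tag{4}
$$

$$
\big|\mathbb E[m_{t+\tau}(x)\,\partial_x^lm_{t+\tau+r}(y)\mid\mathcal F_t]-\partial_2^lc_r(x,y)\big|\le C\vartheta(\tau). \tag{5}
$$

Indeed, the Markov property reduces both to $t=0$ with $x,y,m_0$ deterministic. Replace each factor $m^*$ by $\tilde m^*$ using (H3). In (4) the resulting expectation vanishes. In (5) the error is at most $C\vartheta(\tau)+C\vartheta(\tau+r)$, by (H1).

In the same way, $\mathbb E[m_r\mid m_0=n]$ has $W^{2,\infty}$ norm at most $C\vartheta(r)$. Since $c_r(x,y)=\int n(x)\,\mathbb E[m_r(y)\mid m_0=n]\,\nu(dn)$, we get

$$
\|c_r\|_{W^{2,\infty}(\mathbb T^2)}\le C\vartheta(r). \tag{6}
$$

Hence $k\in W^{2,\infty}(\mathbb T^2)$. This kernel is nonnegative definite, being the limit as $R\to\infty$ of the covariance of $R^{-1/2}\int_0^R\tilde m_r\,dr$.

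Let $(e_l)$ be an orthonormal eigenbasis of $Q$, and put $\sigma_l=Q^{1/2}e_l$ and $W^l=\langle W,e_l\rangle$. By Mercer's theorem, $Q$ has finite trace and $k(x,y)=\sum_l\sigma_l(x)\sigma_l(y)$. The map $\sigma=(\sigma_l):\mathbb T\to\ell^2$ is bounded and Lipschitz, because

$$
|\sigma(x)-\sigma(y)|^2=\int_y^x\!\!\int_y^x\partial_1\partial_2k\le C|x-y|^2 .
$$

Define

$$
b(x):=\tfrac14\tfrac{d}{dx}[k(x,x)]-a(x)=\int_0^\infty(1-e^{-r})\,\partial_2c_r(x,x)\,dr,\qquad B_t:=u_t+b. \tag{7}
$$

By (6) and the heat kernel bound, $B$ is bounded and $\|\partial_xB_t\|_\infty\le Ct^{-1/2}$.

On a test function $\xi$, the Stratonovich correction in (3) is

$$
\tfrac12\sum_l\sigma_l(\sigma_l\xi')'=\tfrac12|\sigma|^2\xi''+\tfrac14\tfrac d{dx}[k(x,x)]\,\xi' .
$$

So (3) means that, for all $\xi\in C^\infty(\mathbb T)$,

$$
d\langle\rho_t,\xi\rangle=\big\langle\rho_t,\,B_t\xi'+\tfrac12|\sigma|^2\xi''\big\rangle\,dt-\sum_l\langle\rho_t,\sigma_l\xi'\rangle\,dW_t^l. \tag{8}
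$$

For measures of bounded total variation, this is equivalent to the corresponding Itô equation in $H^{-3}$.

## 3. Characteristics and the basic identity

Let $(X_t,V_t)\in\mathbb R^2$ be the characteristic starting from $(x,v)$. We suppress its dependence on $\varepsilon$. Put

$$
A_t=m_t^\varepsilon(X_t)+\varepsilon u_t^\varepsilon(X_t),\qquad Y_t=X_t+\varepsilon V_t .
$$

The equations of motion are

$$
\varepsilon\dot X=V,\qquad\varepsilon^2\dot V=A-V,\qquad\varepsilon\dot Y=A, \tag{9}
$$

and therefore

$$
V_t=e^{-t/\varepsilon^2}v+\int_0^{t/\varepsilon^2}e^{-\tau}A_{t-\varepsilon^2\tau}\,d\tau. \tag{10}
$$

**Pathwise bounds.** Let $U=\sup_{t,x}|u^\varepsilon|$, which is finite on each path. By (10), $|V_t|\le|v|+C+\varepsilon U$, so $\|g_t^\varepsilon\|_{L^1}\le C+2\varepsilon U$. The Fourier coefficients of $z_t=u_t^\varepsilon-S_tu_0^\varepsilon$ satisfy

$$
\hat z_t(j)=\int_0^te^{-4\pi^2j^2(t-s)}\hat g_s^\varepsilon(j)\,ds,\qquad|\hat z_t(j)|\le\frac{C(1+\varepsilon U)}{1+j^2}. \tag{11}
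$$

Summing over $j$ gives $U\le C+C\varepsilon U$. From now on $\varepsilon$ is small enough to absorb the last term. With $\kappa=1+|v|$, we then have

$$
|u^\varepsilon|+|A|\le C,\qquad|V|+\varepsilon^2|\dot V|\le C\kappa,\qquad|\hat z_t(j)|\le\frac C{1+j^2}. \tag{12}
$$

**The identity.** Take $N$ characteristics in the same field and write $Y=(Y^1,\dots,Y^N)$. For $\varphi\in C^2(\mathbb R^N)$ and $s\le t$,

$$
\begin{aligned}
\varphi(Y_t)-\varphi(Y_s)={}&\int_s^t\sum_i\partial_i\varphi(Y_q)\,u_q^\varepsilon(X_q^i)\,dq\\
&+\varepsilon\sum_i\partial_i\varphi(Y_s)\int_0^{(t-s)/\varepsilon^2}m^\varepsilon_{s+\varepsilon^2r}(X_s^i)\,dr\\
&+\int_s^t\int_0^{(t-q)/\varepsilon^2}H_{q,r}\,dr\,dq,
\end{aligned}\tag{13}
$$

where

$$
H_{q,r}=\sum_{i,j}\partial_{ij}\varphi(Y_q)\,A_q^j\,m^\varepsilon_{q+\varepsilon^2r}(X_q^i)+\sum_i\partial_i\varphi(Y_q)\,V_q^i\,\partial_xm^\varepsilon_{q+\varepsilon^2r}(X_q^i).
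$$

*Proof.* By (9), the left side equals the first term on the right plus

$$
\varepsilon^{-1}\sum_i\int_s^t\partial_i\varphi(Y_p)\,m_p^\varepsilon(X_p^i)\,dp .
$$

For fixed $p$, consider the Lipschitz function $q\mapsto\partial_i\varphi(Y_q)\,m_p^\varepsilon(X_q^i)$. Write its value at $q=p$ as its value at $q=s$ plus the integral of its derivative, computed from (9). Exchange the two integrals. Finally substitute $p=s+\varepsilon^2r$ in the single integral and $p=q+\varepsilon^2r$ in the double integral. ∎

No negative power of $\varepsilon$ multiplies any term of (13). Moreover, each term of $H_{q,r}$ has only one factor that is not $\mathcal F_q^\varepsilon$-measurable. Hence (4) and (12) give, with $\kappa=1+\max_i|v_i|$,

$$
\big|\mathbb E[H_{q,r}\mid\mathcal F_q^\varepsilon]\big|\le C\vartheta(r)\big(|\nabla^2\varphi(Y_q)|+\kappa|\nabla\varphi(Y_q)|\big). \tag{14}
$$

## 4. Tightness and convergence of the fluid

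**Lemma 3.** $\ \|X_t-X_s\|_{L^4(\Omega)}\le C(1+|v|)\,|t-s|^{1/2}$.

*Proof.* Fix $s$ and put $D_t=(Y_t-Y_s)/\kappa$ for $t\ge s$. This process is bounded for fixed $\varepsilon$. Apply (13) and (14) with $N=1$ and $\varphi(y)=((y-Y_s)/\kappa)^n$, for $n=2$ and $n=4$. This is allowed because (13) is pathwise and $\varphi$ is $\mathcal F_s^\varepsilon$-measurable. The second term of (13) vanishes, so

$$
\mathbb ED_t^n\le C\int_s^t\mathbb E\big(|D_q|^{n-2}+|D_q|^{n-1}\big)\,dq\le C\int_s^t\mathbb E\big(D_q^{n-2}+D_q^n\big)\,dq .
$$

Grönwall's lemma gives first $\mathbb ED_t^2\le C(t-s)$ and then $\mathbb ED_t^4\le C(t-s)^2$. Finally $X=Y-\varepsilon V$, and by (12),

$$
\varepsilon|V_t-V_s|\le C\kappa\min\{\varepsilon,(t-s)/\varepsilon\}\le C\kappa(t-s)^{1/2}.\qquad∎
$$

Let $\mathcal P$ be the compact space of probability measures on $\mathbb T$, with the Wasserstein distance $d_1$. We have $d_1(\rho_t^\varepsilon,\rho_s^\varepsilon)\le\iint|X_t-X_s|f_0^\varepsilon$. Lemma 3, Minkowski's inequality and (D) therefore give

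$$
\|d_1(\rho_t^\varepsilon,\rho_s^\varepsilon)\|_{L^4(\Omega)}\le C|t-s|^{1/2}.
$$

By (K) and the Arzelà–Ascoli theorem, **the family $(\rho^\varepsilon)$ is tight in $C([0,T];\mathcal P)$.**

**Lemma 4.** *For $\beta<\alpha$, $\ \mathbb E\sup_t\|u_t^\varepsilon-u_t\|_{H^\beta}^2\to0$.*

*Proof.* Let $I_j(t)=\int_0^t\hat g_s^\varepsilon(j)\,ds$. Since $V=\varepsilon\dot X$ and $|u^\varepsilon|\le C$,

$$
I_j(t)=\varepsilon\iint\Big(\int_x^{X_t}e^{-2\pi\mathrm ijy}\,dy\Big)f_0^\varepsilon\,dx\,dv+O(\varepsilon).
$$

Lemma 3 and (K) give $\mathbb E\sup_t|X_t-x|\le C(1+|v|)$. Hence $\mathbb E\sup_t|I_j(t)|\le C\varepsilon$, uniformly in $j$. Integration by parts in (11) gives $\sup_t|\hat z_t(j)|\le2\sup_t|I_j(t)|$. Together with (12), this yields

$$
\mathbb E\sup_t\|z_t\|_{H^\beta}^2\le C\sum_j(1+j^2)^{\beta-1}\min\{\varepsilon,(1+j^2)^{-1}\}.
$$

The sum tends to $0$ by dominated convergence, because $\beta<3/2$. Also $S_tu_0^\varepsilon\to u_t$ in $H^\alpha$, uniformly in $t$. ∎

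## 5. The limit flow

By (S), for each $x\in\mathbb R$ there is a unique solution of

$$
d\Phi_t(x)=B_t(\Phi_t(x))\,dt-\sum_l\sigma_l(\Phi_t(x))\,dW_t^l,\qquad\Phi_0(x)=x. \tag{15}
$$

**Lemma 5.** *The flow $\Phi$ has a version continuous in $(t,x)$. Let $\rho_t$ be the image of the measure $\rho_0(x)\,dx$ on $[0,1)$ under $\Phi_t$ modulo $1$. Then $\rho\in C([0,T];\mathcal P)$ solves (8). Almost surely, $\rho_t$ is absolutely continuous for every $t$.*

*Proof.* For $x\ne y$, let $\Delta_t(x,y)=(\Phi_t(y)-\Phi_t(x))/(y-x)$. It solves

$$
d\Delta=\Delta\,(p_t\,dt+\zeta_t\cdot dW),\qquad\Delta_0=1,
$$

where $p$ and $\zeta$ are difference quotients of $B$ and $-\sigma$, set to $0$ when $\Delta=0$. They satisfy $|p_t|\le Ct^{-1/2}$ and $|\zeta_t|\le C$. Thus

$$
\Delta_t=\exp\Big(\int_0^t\big(p_s-\tfrac12|\zeta_s|^2\big)\,ds+\int_0^t\zeta_s\cdot dW_s\Big).
$$

Doob's inequality gives $\mathbb E\sup_t\Delta_t^{\pm2}\le C$, uniformly in $x,y$.

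With the exponent $+2$, Kolmogorov's continuity theorem applies to $x\mapsto\Phi_\cdot(x)\in C([0,T])$ and gives a jointly continuous version. This version is nondecreasing in $x$, since $\Delta>0$. Apply Itô's formula to $\xi(\Phi_t(x))$ and integrate against $\rho_0$. The stochastic Fubini theorem gives (8).

With the exponent $-2$, Fatou's lemma and Fubini's theorem show that, almost surely,

$$
\liminf_{n\to\infty}\ \sup_t\ \Delta_t(x,x+1/n)^{-2}<\infty\quad\text{for a.e. }x .
$$

On this event, for every $t$, the monotone function $\Phi_t$ has a strictly positive derivative almost everywhere. For a Borel null set $Z\subset\mathbb R$,

$$
\int_0^1\mathbf 1_Z(\Phi_t)\,\Phi_t'\,dx\le\int_0^1\mathbf 1_Z(\Phi_t(x))\,d_x\Phi_t(x)\le|Z|=0 .
$$

So $\Phi_t^{-1}(Z)\cap[0,1)$ is null, and $\rho_t$ is absolutely continuous. ∎

## 6. Convergence

**Proposition 6.** *Fix $x_1,\dots,x_N$. Let $X^i$ be the characteristic starting from $(x_i,v_i^\varepsilon)$, where the $v_i^\varepsilon$ are deterministic and bounded as $\varepsilon\to0$. Then $(X^1,\dots,X^N)$ converges in law in $C([0,T];\mathbb R^N)$ to $(\Phi(x_1),\dots,\Phi(x_N))$.*

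*Proof.* By Lemma 3 and (K), $X$ is tight. Since $|X-Y|\le C\varepsilon$, it suffices to identify the limit points of $Y$. Define

$$
\mathcal L_q\varphi(y)=\sum_iB_q(y_i)\,\partial_i\varphi(y)+\frac12\sum_{i,j}k(y_i,y_j)\,\partial_{ij}\varphi(y).
$$

By Itô's formula, $(\Phi(x_i))_i$ solves the martingale problem for $\mathcal L$. By (R), applied to the matrix $(k(y_i,y_j))_{i,j}$, and by (S), its law is the only solution starting from $(x_i)_i$. It therefore suffices to show that, for $\varphi\in C_c^\infty(\mathbb R^N)$ and $s<t$,

$$
\mathbb E\Big[\varphi(Y_t)-\varphi(Y_s)-\int_s^t\mathcal L_q\varphi(Y_q)\,dq\ \Big|\ \mathcal F_s^\varepsilon\Big]\to0\quad\text{in }L^1(\Omega). \tag{16}
$$

Indeed, $\mathcal L_q\varphi(y)$ is bounded and continuous. Testing (16) against bounded continuous functions of $Y|_{[0,s]}$ then shows that every limit point solves the martingale problem.

We treat the three terms of (13) in turn. In the first, $u_q^\varepsilon(X_q^i)$ may be replaced by $u_q(Y_q^i)$. This follows from Lemma 4 with $\beta\in(1/2,\alpha)$ and the uniform continuity of $u$. The second term has conditional expectation $O(\varepsilon)$, by (4).

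For the third term, fix $q\in(s,t)$ and $r>0$. Put

$$
L=\varepsilon^{-1/2},\qquad q_0=q-2\varepsilon^2L,\qquad y=Y_{q_0}.
$$

For small $\varepsilon$ we have $q_0>s$. On $[q_0,q]$, both $X$ and $Y$ stay within $C\varepsilon^{1/2}$ of $y$, by (9) and (12). The fields $m$ and $\partial_xm$ are bounded and Lipschitz in space. Truncating (10) at $\tau=L$, we obtain, uniformly on $\Omega$,

$$
\begin{aligned}
H_{q,r}={}&\sum_{i,j}\partial_{ij}\varphi(y)\,m_q^\varepsilon(y_j)\,m^\varepsilon_{q+\varepsilon^2r}(y_i)\\
&+\sum_i\partial_i\varphi(y)\int_0^Le^{-\tau}\,m^\varepsilon_{q-\varepsilon^2\tau}(y_i)\,\partial_xm^\varepsilon_{q+\varepsilon^2r}(y_i)\,d\tau+O(\varepsilon^{1/2}).
\end{aligned}
$$

Here $y$ is $\mathcal F_{q_0}^\varepsilon$-measurable, and $m^\varepsilon$ is evaluated only at times at least $q_0+\varepsilon^2L$. So (5) gives

$$
\mathbb E[H_{q,r}\mid\mathcal F_{q_0}^\varepsilon]=h_r(y)+O\big(\varepsilon^{1/2}+\vartheta(L)\big),
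$$

where

$$
h_r(y)=\sum_{i,j}\partial_{ij}\varphi(y)\,c_r(y_j,y_i)+\sum_i\partial_i\varphi(y)\int_0^\infty e^{-\tau}\,\partial_2c_{r+\tau}(y_i,y_i)\,d\tau .
$$

The function $h_r$ is Lipschitz, and $\vartheta(L)\to0$. Hence, for each fixed $(q,r)$,

$$
\mathbb E\big[\mathbf 1_{\{\varepsilon^2r<t-q\}}H_{q,r}-h_r(Y_q)\ \big|\ \mathcal F_s^\varepsilon\big]\to0\quad\text{in }L^\infty(\Omega).
$$

By (14) and (6), this quantity is bounded by $C\vartheta(r)$. Dominated convergence in $(q,r)$ lets us replace the third term of (13) by $\int_s^t\int_0^\infty h_r(Y_q)\,dr\,dq$ under the conditional expectation. Finally, (7) and the definition of $k$ give

$$
\int_0^\infty h_r(y)\,dr=\frac12\sum_{i,j}k(y_i,y_j)\,\partial_{ij}\varphi(y)+\sum_ib(y_i)\,\partial_i\varphi(y).
$$

This proves (16). ∎

**Proof of Theorem 1.** Let $\rho$ be the solution of (3) given by Lemma 5. Fix times $t_1,\dots,t_N$ and functions $\xi_1,\dots,\xi_N\in C(\mathbb T)$, and put

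$$
\Pi_\varepsilon(\mathbf x,\mathbf v)=\mathbb E\prod_i\xi_i\big(X_{t_i}(x_i,v_i)\big),\qquad\Pi(\mathbf x)=\mathbb E\prod_i\xi_i\big(\Phi_{t_i}(x_i)\big).
$$

By Fubini's theorem,

$$
\mathbb E\prod_i\langle\rho_{t_i}^\varepsilon,\xi_i\rangle=\int\Pi_\varepsilon\,(f_0^\varepsilon)^{\otimes N},\qquad\mathbb E\prod_i\langle\rho_{t_i},\xi_i\rangle=\int\Pi\,\rho_0^{\otimes N}.
$$

Fix $R>0$. By Proposition 6, the uniformly bounded functions

$$
\delta_\varepsilon(\mathbf x)=\sup_{\max_i|v_i|\le R}|\Pi_\varepsilon(\mathbf x,\mathbf v)-\Pi(\mathbf x)|
$$

tend to $0$ pointwise. By (D), the two moments differ by at most

$$
\int\delta_\varepsilon\,\rho_0^{\otimes N}+C\|\rho_0^\varepsilon-\rho_0\|_{L^1}+\frac CR .
$$

Letting $\varepsilon\to0$ and then $R\to\infty$ shows that the moments converge.

The variables $\langle\rho_t,\xi\rangle$ are bounded, so their joint moments determine the law of $\rho$. Together with the tightness proved in Section 4, this gives $\rho^\varepsilon\to\rho$ in law in $C([0,T];\mathcal P)$.

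For $\gamma>1/2$, the inclusion $\mathcal P\subset H^{-\gamma}$ is continuous, by dominated convergence on the Fourier coefficients. So the convergence also holds in $C([0,T];H^{-\gamma})$. Since $u$ is deterministic, Lemma 4 gives the joint convergence. ∎

## 7. Proof of Theorem 2

Let $\mu$ be the difference of two solutions with the same $W$ and the same initial datum. It solves (8) with $\mu_0=0$. Taking $\xi=1$ shows that $\mu_t(\mathbb T)=0$.

Let $G$ be the even periodic function equal to $\frac12(z^2-z+\frac16)$ on $[0,1]$. Then $G'$ is bounded and $G''=1-\delta_0$. The function $F_t=G'*\mu_t$ is bounded, and

$$
\partial_xF_t=-\mu_t,\qquad\|F_t\|_{L^2}^2=\iint G(x-y)\,\mu_t(dx)\mu_t(dy).
$$

Let $K_n$ be the Fejér kernel, so that $0\le K_n(z)\le(n\sin^2\pi z)^{-1}$. Then $G_n=K_n*G$ is a trigonometric polynomial with $G_n''=1-K_n$. Since $G_n(x-y)$ is a finite sum of products, (8) and Itô's product rule give

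$$
\begin{aligned}
\mathbb E\iint G_n(x-y)\,d\mu_t^{\otimes2}=\mathbb E\int_0^t\!\!\iint\Big[&\big(B_s(x)-B_s(y)\big)G_n'(x-y)\\
&+\tfrac12|\sigma(x)-\sigma(y)|^2\big(1-K_n(x-y)\big)\Big]\,d\mu_s^{\otimes2}\,ds .
\end{aligned}
$$

Let $n\to\infty$. The term containing $K_n$ is $O(1/n)$, because $\sigma$ is Lipschitz. We have $G_n\to G$ uniformly and $G_n'\to G'$ boundedly away from $0$. On the diagonal, the factor $B_s(x)-B_s(y)$ vanishes. So dominated convergence applies, and two terms remain on the right.

Since $\mu_s$ has mass zero, the noise term is

$$
\tfrac12\iint|\sigma(x)-\sigma(y)|^2\,d\mu_s^{\otimes2}=-\Big|\int\sigma\,d\mu_s\Big|^2\le0 .
$$

The drift term is

$$
\iint\big(B_s(x)-B_s(y)\big)G'(x-y)\,d\mu_s^{\otimes2}=\int(\partial_xB_s)\,F_s^2\,dx .
$$

For smooth $\mu_s$ this holds because $G'$ is odd, so that the left side equals $-2\int B_sF_s\,\partial_xF_s$. It extends to measures by mollification, since the kernel on the left is continuous on $\mathbb T^2$.

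We conclude that

$$
\mathbb E\|F_t\|_{L^2}^2\le C\int_0^ts^{-1/2}\,\mathbb E\|F_s\|_{L^2}^2\,ds .
$$

Grönwall's lemma gives $F_t=0$, hence $\mu_t=0$, almost surely for each $t$. By continuity in $t$, the two solutions are indistinguishable. ∎

## Appendix. Solvability for fixed $\varepsilon$

This is a condensed form of the fixed-point argument in [1]. Assume (D) and (2), with $\eta<2$ without loss of generality. Fix $\varepsilon$ and a path of $m$, and drop the superscript $\varepsilon$ on the data. Constants may now depend on $\varepsilon$ and on the data.

For $w\in C([0,T];C^1)$, let $\Psi^w$ be the characteristic flow with $w$ in place of $u^\varepsilon$. Put

$$
f_t^w=e^{t/\varepsilon^2}f_0\circ(\Psi_t^w)^{-1},\qquad g^w=\int(v-\varepsilon w)f^w\,dv,\qquad(\Gamma w)_t=S_tu_0+\int_0^tS_{t-s}g_s^w\,ds .
$$

Solutions correspond to fixed points of $\Gamma$. Write $|w|_t=\sup_{s\le t}\|w_s\|_\infty$ and $N_\lambda(w)=\sup_te^{-\lambda t}\|w_t\|_\infty$. We use the heat kernel bounds $\|S_t\|_{L^1\to L^\infty}\le Ct^{-1/2}$ and $\|S_t\|_{L^2\to H^\eta}\le Ct^{-\eta/2}$.

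*An invariant set.* By (10), $\|g_t^w\|_{L^1}\le C(1+|w|_t)$. So for large $\lambda$,

$$
N_\lambda(\Gamma w)\le\|u_0\|_\infty+\tfrac12\big(1+N_\lambda(w)\big).
$$

The ball $N_\lambda\le R:=2\|u_0\|_\infty+1$ is therefore invariant and contains every fixed point. On this ball $|V_t|\le|v|+C$. Cauchy–Schwarz and a change of variables give

$$
\|g_t^w\|_{L^2}^2\le C\iint(1+v^4)|f_t^w|^2\le C\iint(1+v^4)|f_0|^2 .
$$

Hence $\sup_t\|(\Gamma w)_t\|_{H^\eta}\le R'$ for some constant $R'$.

Let $\mathcal K$ be the set of $w\in C([0,T]\times\mathbb T)$ with $N_\lambda(w)\le R$ and $\sup_t\|w_t\|_{H^\eta}\le R'$. It is convex and complete for the uniform norm. By interpolation it is bounded in $C([0,T];H^{\eta'})$ for each $\eta'<\eta$, and hence in $C([0,T];C^1)$. It is invariant under $\Gamma$ and contains every fixed point.

*Contraction.* For $w^0,w^1\in\mathcal K$, put $w^\theta=(1-\theta)w^0+\theta w^1$. Grönwall's lemma for the backward characteristics gives $|\partial_\theta(\Psi_t^{w^\theta})^{-1}|\le C|w^1-w^0|_t$. Differentiate $f_t^{w^\theta}$ in $\theta$ and change variables. This gives, for smooth $f_0$ and then in general by mollification,

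$$
\iint(1+|v|)\,|f_t^{w^1}-f_t^{w^0}|\le C\,|w^1-w^0|_t\iint(1+|v|)|\nabla f_0| .
$$

Thus $\|g_t^{w^1}-g_t^{w^0}\|_{L^1}\le C|w^1-w^0|_t$, and $\Gamma$ is a contraction of $\mathcal K$ for $N_{\lambda'}$ with $\lambda'$ large. Its unique fixed point is adapted, because the Picard iterates starting from $0$ are adapted. ∎
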